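\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Kee}{\mathbb{K}}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Presentations of types A, D, E. A short proof]
{Presentations of modular Lie (super)algebras of types A, D, E.
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouarroudj, Grozman, Lebedev and Leites listed the non-Serre relations
between the Chevalley generators of Lie (super)algebras of types A, D,
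E in characteristic 2. They proved the list complete for type A by
computing homology and for type E by computer; for type D it was a
conjecture. We treat the three types, with any parities of the
generators, by one induction that uses only the Jacobi identity and
inner products of roots. We also show that every relation on the list
is needed.

For superalgebras, the statement requires a correction: the squares of
all odd root vectors must be set to zero, not only those of the
generators. Presentations of two more series of orthogonal Lie algebras
follow.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Kee$ is arbitrary, and $p$ is its characteristic. We
write $\fg(A)$ for the Lie (super)algebra with Cartan matrix $A$, and
$\fn$ for its sub(super)algebra generated by the positive Chevalley
generators $x_1,\dots,x_n$. References to sections of \cite{BGLL} are to
the arXiv version.

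\subsection{The idea}
Suppose a list of relations fails to define $\fn$, and let $\gamma$ be a
lowest degree in which it fails. One sees quickly that $\gamma$ is not a
root. Consider the set $S$ of roots $\alpha$ for which the bracket
$[e_\alpha,e_{\gamma-\alpha}]$ survives. By the Jacobi identity,
whenever a member of $S$ is a sum of two positive roots, one of the
summands is in $S$. This property and the symmetry
$\alpha\mapsto\gamma-\alpha$ determine the shape of $S$, and the
possible shapes correspond to the relations of \cite{BGLL}. We never
compute a cycle, a boundary, or a sign.

\subsection{Earlier work: Overview}\mbox{}

$\bullet$ {\bf Over $\Cee$}, the Serre relations define $\fn$ for every
simple finite dimensional Lie algebra. For $\fsl(a|b)$ they do not
suffice in general \cite{Sch}; for presentations of Lie superalgebras
with Cartan matrix, see \cite{GL,Z}.

$\bullet$ {\bf For $p=2$}, additional relations occur already for
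$\fsl(4)$. For types A, D, E they are listed in \cite[\S9]{BGLL}; their
description by pairs of chains of nodes, which we use, is also from
there. The proof for type A \cite[\S12]{BGLL} finds the cycles and
boundaries that make up $H_2(\fn)$, weight by weight, through nested
cases. Type E is settled with the package \texttt{SuperLie}, and type D
is tested in small ranks.

The closest other work is that of Wright \cite{W}, who computed the
second cohomology of the Frobenius kernel of a maximal unipotent
subgroup for $p=2$; the case $p\geq3$ is in \cite{BNP}. Her computation
goes type by type, with a computer for the exceptional types. Weights of
the shape $2\pi+\alpha_k+\alpha_l$ that we meet below appear in her
answer, and so do the doubled roots. Both \cite{BNP} and \cite{W} use the
observation that a cocycle has to involve a simple root; our property of
$S$ refines it.

$\bullet$ {\bf In the combinatorics of roots}, sets with this property
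are called \emph{coclosed}, cf.\ \cite{D}. The ordered set
\eqref{diamond} that we arrive at is a double-tailed diamond in the
sense of Proctor \cite{P}. Pairs of orthogonal roots attached to
subdiagrams of type D also occur in \cite{GX}. The cocycle in subsection
\ref{need2} is modeled on those that van der Kallen \cite{vdK} attaches
to degenerate sums of roots.

\subsection{Disclaimer}
For Lie algebras of types A, D, E we prove the statements of
\cite[\S9]{BGLL} as they stand. For Lie superalgebras, two amendments
are unavoidable, as parts 2) and 3) of Theorem \ref{main} show.

If $p=2$, the relations that involve only brackets do not depend on the
parities, as claimed in \cite{BGLL}. But one needs $x_\alpha^2=0$ for
\emph{every} odd positive root $\alpha$. For example, for $\fsl(1|2)$
with $x_1$ odd and $x_2$ even, the relation $[x_1,x_2]^2=0$ does not
follow from $x_1^2=0$ and the other Serre relations.

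If $p>2$, then $\fsl(a|b)$ needs a quartic relation at every odd inner
node. This is well known, and the relation appears in \cite[\S7]{BGLL},
but the theorem in \cite[\S9]{BGLL} leaves it out.

We do not consider the computer-generated tables of \cite{BGLL} for the
Weisfeiler--Kac, Brown, Elduque and Cunha (super)algebras, nor the
superalgebras of type B.

\subsection{Main results}
Theorem \ref{main} gives the presentation of $\fn$ for types A, D, E and
says which non-Serre relations are needed. That the relations suffice is
proved in \S\ref{suff}. A reader interested only in $\fsl$ can skip
subsection \ref{general}, and with it the only lemma of the paper.
Proposition \ref{orth} deals with the two remaining series of Lie
algebras from \cite[\S9]{BGLL}.

\section{What $\fn$ is}

\subsection{Roots}
Fix a Dynkin diagram of type $A_n$, $D_n$ or $E_n$; it is a tree. Let
$R$ be its root system, $R^+$ the set of positive roots,
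$\alpha_1,\dots,\alpha_n$ the simple roots, and $Q$ the lattice they
span. The \emph{height} of $\sum c_i\alpha_i$ is $\sum c_i$. We
normalize the inner product so that $(\alpha,\alpha)=2$ for all roots.
Two textbook facts \cite[\S\S9--10]{H} will be used without comment:
\begin{itemize}
\item For distinct $\alpha,\beta\in R^+$, we have
$(\alpha,\beta)\in\{-1,0,1\}$. The value is $-1$ if and only if
$\alpha+\beta\in R$, and $1$ if and only if $\alpha-\beta\in R$.
\item A non-simple positive root is the sum of a simple root and a
positive root.
\end{itemize}
The parities of the generators extend additively to $Q$.

\subsection{Squarings}\label{squarings}
For $p=2$, a \emph{Lie superalgebra} is a $\Zee/2$-graded Lie algebra
with a map $x\mapsto x^2$ from its odd part to its even part such that
\[
(cx)^2=c^2x^2,\qquad (x+y)^2=x^2+y^2+[x,y],\qquad \ad_{x^2}=(\ad_x)^2
\]
for odd $x,y$ and $c\in\Kee$. This agrees with \cite[\S2]{BGLL}, since
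polarizing the last condition gives the Jacobi identity with two or
three odd entries.

Suppose the odd part of a $\Zee/2$-graded Lie algebra has a basis $b_s$
with $(\ad_{b_s})^2=0$. For any even central elements $z_s$, the formula
\begin{equation}\label{sq}
\Big(\sum c_sb_s\Big)^2:=\sum c_s^2z_s+\sum_{s<t}c_sc_t[b_s,b_t]
\end{equation}
satisfies the three conditions, as one sees by expanding both sides.

\subsection{The algebra $\fn$}
We consider three cases:
\begin{itemize}
\item[(i)] any diagram, any $p$, all generators even;
\item[(ii)] the diagram $A_n$, any $p$, any parities;
\item[(iii)] any diagram, $p=2$, any parities.
\end{itemize}
In each case $\fn$ is $Q$-graded and has a basis $e_\alpha$, where
$\alpha\in R^+$, such that $\deg e_\alpha=\alpha$, $e_{\alpha_i}=x_i$,
and
\begin{equation}\label{br}
[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}\quad
\text{whenever }\alpha+\beta\in R.
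\end{equation}
The other brackets of basis vectors, and the squares of the odd ones,
vanish because of the grading. This is all we use about $\fn$.

In case (i), this is the Chevalley basis \cite[\S25]{H}. In case (ii),
these are the matrix units $E_{ij}$, where $i<j$, of $\fsl(a|b)$ in an
arbitrary format. In case (iii), take the Chevalley Lie algebra with
basis $e_\alpha$ ($\alpha\in R$), $h_1,\dots,h_n$, and adjoin the
grading operators required if $A$ is singular. Here
$(\ad_{e_\alpha})^2=0$, because over $\Zee$ its only non-zero value on
the basis is $(\ad_{e_\alpha})^2e_{-\alpha}=-2e_\alpha$. So \eqref{sq}
with all $z_s=0$ gives a Lie superalgebra. It is generated by the
Chevalley generators, and each of its non-zero graded ideals meets the
component of degree $0$, since brackets with generators take any
$e_\alpha$ to some $h_i$. Hence it is $\fg(A)$, by the definition of the
latter \cite[\S4]{BGLL}.

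\section{Defining relations}

For $\alpha\in R^+$, let $x_\alpha$ stand for any iterated bracket of
the generators that equals $\pm e_\alpha$ in $\fn$. It exists by
\eqref{br}. The choice is arbitrary and may vary from one relation to
another.

\subsection{Serre relations} These are
\begin{equation}\label{serre}
\begin{array}{ll}
{}[x_i,x_j]=0&\text{if the nodes $i,j$ are not joined (possibly $i=j$),}\\
{}[x_i,[x_i,x_j]]=0&\text{if they are joined.}
\end{array}
\end{equation}

\subsection{Non-Serre relations}
A \emph{chain} is a sequence of distinct nodes, each joined to the next.
A \emph{fork} is an unordered pair of chains $(i_1,\dots,i_{m-1},k)$ and
$(i_1,\dots,i_{m-1},l)$, where $m\geq2$ and $k\neq l$. Its \emph{stem}
is the root $\pi=\alpha_{i_1}+\dots+\alpha_{i_{m-1}}$, and its relation
is
\begin{equation}\label{fork}
[x_{\pi+\alpha_k},\,x_{\pi+\alpha_l}]=0.
\end{equation}
The degree $\gamma=2\pi+\alpha_k+\alpha_l$ determines the fork. Since
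$k$ and $l$ are not joined, $(\pi+\alpha_k,\pi+\alpha_l)=2-1-1=0$, and
so $(\gamma,\gamma)=4$.

For $p=2$, we also have the relations
\begin{equation}\label{squares}
x_\alpha^2=0\quad\text{for all odd }\alpha\in R^+.
\end{equation}
All of \eqref{serre}--\eqref{squares} hold in $\fn$, because their
degrees are not roots.

\subsection{Results}

\begin{Theorem}\label{main}
In each of the cases \textup{(i)--(iii)}, the following holds.

\textup{1)} The Lie (super)algebra $\fn$ is defined by the relations
\eqref{serre}, \eqref{fork} and, if $p=2$, \eqref{squares}.

\textup{2)} If $p=2$, none of the relations \eqref{fork},
\eqref{squares} follows from the remaining relations.

\textup{3)} If $p\neq2$, the relations \eqref{fork} with even stem can
all be deleted, and none of those with odd stem can. In particular, the
Serre relations suffice for Lie algebras.
\end{Theorem}

\begin{Remark}
For $A_n$, every stem is a simple root, and \eqref{fork} reads
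\begin{equation}\label{quartic}
[[x_{i-1},x_i],[x_i,x_{i+1}]]=0\quad\text{for }1<i<n.
\end{equation}
For $D_n$ and $E_n$, there are $n-1$ forks with $m=2$. There are $n-1$
more, whose stems run to the branch node from each of the other nodes.
These $2n-2$ relations are the ones listed in \cite[\S9]{BGLL} for
$\mathfrak{oc}(2;2n)$ and $\fe(n)$.
\end{Remark}

For $p=2$, let $\fo^{(1)}_I(N)$ be the Lie algebra of symmetric
$N\times N$ matrices with zero diagonal. Let $\fo^{(1)}_\Pi(2n+1)$ be
the span of the matrices $E_{a,-b}+E_{b,-a}$, with rows and columns
numbered from $-n$ to $n$. Its root system is $B_n$, and we take
$\alpha_n$ short.

\begin{Proposition}\label{orth}
Let $p=2$.

\textup{1)} In terms of the generators $X_i=E_{i,i+1}+E_{i+1,i}$, where
$1\leq i<N$, the Lie algebra $\fo^{(1)}_I(N)$ is defined by the
relations
\begin{gather*}
[X_i,X_j]=0\ \text{ for }|i-j|>1,\qquad
[X_i,[X_i,X_j]]=X_j\ \text{ for }|i-j|=1,\\
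[[X_{i-1},X_i],[X_i,X_{i+1}]]=0\ \text{ for }1<i<N-1.
\end{gather*}

\textup{2)} For $n\geq2$, the positive part of $\fo^{(1)}_\Pi(2n+1)$ is
defined by the relations \eqref{serre} and \eqref{quartic} of type
$A_n$, with $(\ad_{x_n})^2x_{n-1}=0$ replaced by
$(\ad_{x_n})^3x_{n-1}=0$. All the relations \eqref{quartic} are needed.
\end{Proposition}

Part 1) and its reduction to type A are from \cite[\S9]{BGLL}. Part 2)
is conjectured there without the relation \eqref{quartic} for $i=n-1$.

\section{Proofs: The relations suffice}\label{suff}

Let $L$ be the Lie (super)algebra with generators $x_i$ and relations
\eqref{serre}, \eqref{fork}. If $p=2$, we take $L$ to be the Lie
\emph{algebra} so defined, and ignore squares until subsection
\ref{super}. The natural map $L\to\fn$ is graded and surjective. We show
by induction on the height of $\gamma$ that it is injective on
$L_\gamma$.

This is clear for height $1$. Let $\gamma$ have greater height. In all
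smaller heights we identify $L$ with $\fn$, and use the $e_\alpha$ and
their brackets freely. By the Jacobi identity, $L_\gamma$ is spanned by
the elements
\[
v_i=[x_i,e_{\gamma-\alpha_i}],\quad\text{where }\gamma-\alpha_i\in R^+.
\]
We must show that $\dim L_\gamma\leq1$ if $\gamma$ is a root, and
$L_\gamma=0$ otherwise.

\subsection{$\gamma$ is a root}\label{root}
Suppose $v_i$ and $v_j$ both occur and $i\neq j$. Then
$(\gamma,\alpha_i)=(\gamma,\alpha_j)=1$. If $i$ and $j$ are joined, the
root $\alpha_i+\alpha_j$ has inner product $2$ with $\gamma$, so it
equals $\gamma$, and $v_i=\pm v_j$. If they are not joined, then
$\delta=\gamma-\alpha_i-\alpha_j$ is a root, positive because its height
is not negative, and
\[
v_i=\pm[x_i,[x_j,e_\delta]]=\pm[x_j,[x_i,e_\delta]]=\pm v_j.
\]

\subsection{$\gamma$ is not a root: $\fsl$}
This case is covered by the next subsection, but it can be done
directly. Write $e_{i,j}$ for $e_{\alpha_i+\dots+\alpha_j}$. We must show
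that $[x_k,e_{i,j}]=0$ for $k\neq i-1,j+1$.

If $i<j$ and $|j-k|\geq2$, then $e_{i,j}=\pm[e_{i,j-1},x_j]$, and $x_k$
commutes with both factors by induction. The case where $i<j$ and
$|i-k|\geq2$ is symmetric. There remain the Serre relations and the
bracket
\[
[x_k,[x_{k-1},[x_k,x_{k+1}]]]=\pm[[x_{k-1},x_k],[x_k,x_{k+1}]],
\]
which vanishes by \eqref{quartic}.

\subsection{$\gamma$ is not a root: Any diagram}\label{general}
Write $\bar\alpha=\gamma-\alpha$ and set
\[
S=\{\alpha\in R^+\mid \bar\alpha\in R^+\text{ and }
[e_\alpha,e_{\bar\alpha}]\neq0\text{ in }L\}.
\]
We must show that $S$ is empty. It has two properties:
\begin{itemize}
\item[(a)] if $\alpha\in S$, then $\bar\alpha\in S$;
\item[(b)] if $\mu,\nu\in R^+$ and $\mu+\nu\in S$, then $\mu\in S$ or
$\nu\in S$.
\end{itemize}
The first is obvious. For the second, let $\alpha=\mu+\nu$. Then
\[
0\neq[e_\alpha,e_{\bar\alpha}]
=\pm[e_\mu,[e_\nu,e_{\bar\alpha}]]\pm[e_\nu,[e_\mu,e_{\bar\alpha}]],
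\]
and by induction the inner brackets, when non-zero, are
$\pm e_{\bar\mu}$ and $\pm e_{\bar\nu}$.

\begin{Lemma}\label{key}
Let $\gamma\in Q\setminus R$. Any non-empty set $S\subset R^+$ with
properties \textup{(a)} and \textup{(b)} contains a pair
$\alpha,\bar\alpha$ of one of the following forms:
\begin{itemize}
\item $\alpha_i,\ \alpha_j$, where $i$ and $j$ are not joined (possibly
$i=j$);
\item $\alpha_i,\ \alpha_i+\alpha_j$, where $i$ and $j$ are joined;
\item $\pi+\alpha_k,\ \pi+\alpha_l$ for a fork.
\end{itemize}
\end{Lemma}

For such a pair, $[e_\alpha,e_{\bar\alpha}]=\pm[x_\alpha,x_{\bar\alpha}]$
vanishes by \eqref{serre} or \eqref{fork}, contrary to the definition of
$S$. So the lemma completes the induction and gives $L\simeq\fn$.

\begin{proof}
\emph{Inner products.} For every $\alpha\in S$, we have
$\frac12(\gamma,\gamma)=(\gamma,\alpha)=2+(\alpha,\bar\alpha)$, and
$(\alpha,\bar\alpha)\geq0$ since $\gamma$ is not a root. If $\beta\in S$
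differs from $\alpha$ and $\bar\alpha$, then
\[
2\leq2+(\alpha,\bar\alpha)=(\gamma,\beta)
=(\alpha,\beta)+(\bar\alpha,\beta)\leq1+1.
\]
Therefore
\begin{equation}\label{one}
(\alpha,\beta)=1\text{ and }(\alpha,\bar\alpha)=0\quad
\text{whenever }\alpha,\beta\in S\text{ and }\beta\neq\alpha,\bar\alpha.
\end{equation}

\emph{Neighbors.} Write $\alpha\prec\beta$ if $\beta-\alpha\in R^+$.
Call two elements $\alpha\prec\beta$ of $S$ \emph{neighbors} if no
$\delta\in S$ satisfies $\alpha\prec\delta\prec\beta$. We claim that
neighbors differ by a simple root.

Suppose instead that $\beta-\alpha=\mu+\nu$ with $\mu,\nu\in R^+$. Since
$(\alpha,\mu+\nu)=-1$, we may assume that $(\alpha,\mu)=-1$ and
$(\alpha,\nu)=0$. Then $\alpha+\mu$ is a root, and it is not in $S$
because $\alpha\prec\alpha+\mu\prec\beta$. By (b), $\nu\in S$. By
\eqref{one}, $\nu=\bar\alpha$. But then $\bar\beta=-\mu$ is negative,
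contrary to (a).

\emph{The shape of $S$.} From each pair $\{\alpha,\bar\alpha\}\subset S$
choose a member of the smaller height. By \eqref{one}, any two chosen
members differ by a root, so we can list them as
$\sigma_1\prec\dots\prec\sigma_m$. The root $\sigma_1$ has the least
height in $S$, so by (b) it is simple, say $\sigma_1=\alpha_i$.

Let $m=1$. If $\bar\sigma_1$ is simple, we have a pair of the first
form, since $\gamma\notin R$. Otherwise $\alpha_i\prec\bar\sigma_1$ by
(b). These two are neighbors, and we have a pair of the second form.

Let $m\geq2$. By \eqref{one}, the set $S$ arranged by height is
\begin{equation}\label{diamond}
\sigma_1\prec\dots\prec\sigma_{m-1}\prec
\begin{matrix}\sigma_m\\ \bar\sigma_m\end{matrix}
\prec\bar\sigma_{m-1}\prec\dots\prec\bar\sigma_1,
\end{equation}
where the two middle roots are orthogonal, hence not related by $\prec$.
Since neighbors differ by simple roots, all of
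\[
\sigma_1,\quad\sigma_2-\sigma_1,\quad\dots,\quad\sigma_m-\sigma_{m-1}
\quad\text{and}\quad\bar\sigma_m-\sigma_{m-1}
\]
are simple. By \eqref{one}, the $\sigma_t$ have the same inner products
as the vectors $\eps_0-\eps_t$, where the $\eps$'s are orthonormal. So
the first $m$ of these simple roots have the same inner products as the
$\eps_{t-1}-\eps_t$; that is, their nodes form a chain. The same holds
with $\bar\sigma_m$ in place of $\sigma_m$. The two chains form a fork,
and $\sigma_m,\bar\sigma_m$ is a pair of the third form.
\end{proof}

\subsection{Lie superalgebras for $p=2$}\label{super}
Let $M$ be the Lie superalgebra defined by
\eqref{serre}--\eqref{squares}. The Lie subalgebra of $M$ generated by
the $x_i$ is a quotient of $L\simeq\fn$, so it is spanned by the
$x_\alpha$. It is closed under squaring, by \eqref{squares} and the rule
$(x+y)^2=x^2+y^2+[x,y]$. Hence it is all of $M$, and the surjection
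$M\to\fn$ is bijective. This proves part 1) of Theorem \ref{main}.\qed

\section{Proofs: Which relations are needed}

\subsection{$p=2$}\label{need2}
Fix a fork, of degree $\gamma=2\pi+\alpha_k+\alpha_l$. Define an
alternating form on $\fn$ by setting $\omega(e_\alpha,e_\beta)=1$ if
$\alpha+\beta=\gamma$, and $0$ otherwise. To see that it is a cocycle,
we must check that
\begin{equation}\label{cocycle}
\omega([e_\alpha,e_\beta],e_\delta)+\omega([e_\beta,e_\delta],e_\alpha)
+\omega([e_\delta,e_\alpha],e_\beta)=0
\end{equation}
when $\alpha+\beta+\delta=\gamma$. Since $(\gamma,\gamma)=4$, we have
\[
(\alpha,\beta)+(\beta,\delta)+(\delta,\alpha)=-1.
\]
For each node $i$ of the fork, $(\alpha_k+\alpha_l,\alpha_i)$ is $0$ or
$\pm2$, so $(\gamma,\alpha_i)$ is even. The root $\alpha$ involves only
these nodes, so $(\gamma,\alpha)=1-(\beta,\delta)$ is even. Thus
$(\beta,\delta)=\pm1$, and likewise for the other two products. Exactly
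two of the three are therefore $-1$. So exactly two terms in
\eqref{cocycle} equal $1$, and \eqref{cocycle} holds.

Let $\fn\oplus\Kee z$, where $\deg z=\gamma$, be the central extension
given by $\omega$. In it, $(\ad_{e_\alpha})^2=0$. Indeed, if
$\alpha+\beta$ is a root, then $2\alpha+\beta$ has square length $6$, so
it is neither a root nor $\gamma$. Thus \eqref{sq}, with all $z_s=0$,
makes the extension a Lie superalgebra. The left side of the relation of
our fork equals $z$ in it. All the other relations hold, since their
degrees are neither roots nor $\gamma$.

Now fix an odd $\alpha\in R^+$. In the direct sum of Lie algebras
$\fn\oplus\Kee z$, with $z$ even, use \eqref{sq} to set $e_\alpha^2=z$
and $e_\beta^2=0$ for the other odd $\beta$. The only relation that
fails is $x_\alpha^2=0$. This proves part 2).\qed

\subsection{$p\neq2$}
The induction of \S\ref{suff} uses the relation of a fork only in its
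own degree, when $L$ and $\fn$ are already identified in all smaller
heights. If the stem $\pi$ is even, then $D=\ad_{e_\pi}$ is an even
derivation, and $D^2x_k=D^2x_l=0$ by induction. Hence
\[
0=D^2[x_k,x_l]=2[Dx_k,Dx_l]=\pm2[e_{\pi+\alpha_k},e_{\pi+\alpha_l}].
\]
So the induction works without any of the relations with even stem.

An odd stem occurs only in case (ii), where the relation is
\eqref{quartic} with $x_i$ odd. Map the generators to $5\times5$
supermatrices, in a format that matches the parities, by
\[
x_{i-1}\mapsto E_{12},\quad x_i\mapsto E_{23}+E_{45},\quad
x_{i+1}\mapsto E_{34},\quad x_j\mapsto0\ \text{ for the other }j.
\]
The image of $x_i$ is odd and has square $0$, and any product that
contains $E_{12}$ twice or $E_{34}$ twice is $0$. Also
$[E_{12},E_{34}]=0$. So the Serre relations hold. Every other relation
\eqref{quartic} involves a generator sent to $0$, while the left side of
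ours goes to $[E_{13},E_{24}\pm E_{35}]=\pm E_{15}$. This proves
part 3).\qed

\section{Proofs: The other orthogonal Lie algebras}

Here $p=2$, and we prove Proposition \ref{orth}.

\subsection{$\fo^{(1)}_I(N)$}
The matrices $F_{ij}=E_{ij}+E_{ji}$ satisfy $[F_{ij},F_{jk}]=F_{ik}$ and
$[F_{ij},F_{kl}]=0$ for distinct indices. So the $X_i$ generate
$\fo^{(1)}_I(N)$ and obey the stated relations. Filter the Lie algebra
defined by these relations by the length of brackets. The associated
graded algebra is generated by elements that obey \eqref{serre} and
\eqref{quartic} of type $A_{N-1}$. By Theorem \ref{main}, its dimension
is at most $\binom N2=\dim\fo^{(1)}_I(N)$.\qed

\subsection{$\fo^{(1)}_\Pi(2n+1)$}
Give $E_{a,-b}+E_{b,-a}$ the degree $\eps_a+\eps_b$, where now
$\eps_{-a}=-\eps_a$ and $\eps_0=0$. The positive roots are the $\eps_i$
and the $\eps_i\pm\eps_j$ with $i<j$, for $1\leq i,j\leq n$. The simple
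ones are $\alpha_i=\eps_i-\eps_{i+1}$ for $i<n$, and $\alpha_n=\eps_n$.
The corresponding matrices satisfy \eqref{br}, and their other brackets
vanish. So we can run the induction of \S\ref{suff}.

Let $c(\gamma)$ be the coefficient of $\alpha_n$ in $\gamma$. In the
degrees with $c\leq1$, the relations and the roots are those of $A_n$.
Theorem \ref{main} settles these degrees and shows that all the
relations \eqref{quartic} are needed. Let $c(\gamma)\geq2$.

If $\gamma=\eps_i+\eps_j$ with $i<j$, then $L_\gamma$ is spanned by $v_j$
and, when $j>i+1$, by $v_i$. These two are equal, as in subsection
\ref{root}.

Suppose $\gamma$ is not a root and $L_\gamma\neq0$. The set $S$ still
has properties (a) and (b). By (a) it contains a root with $c>0$, and so
by (b) it contains some $\eps_s$. The root $\gamma-\eps_s$ is not short,
since $[e_{\eps_s},e_{\eps_s}]=0$ and $\gamma$ is not a root. Hence
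$c(\gamma)=3$. No root has $c=3$, so $L_\gamma$ is spanned by
$v_n=[x_n,e_{\eps_j+\eps_k}]$ for some $j<k\leq n$. We show that $v_n=0$.

Let $k=n$. If $j=n-1$, then $v_n=(\ad_{x_n})^3x_{n-1}=0$. If $j<n-1$,
then $x_n$ commutes with both factors of
$e_{\eps_j+\eps_n}=[x_j,e_{\eps_{j+1}+\eps_n}]$.

Let $k<n$. The Jacobi identity for $e_{\eps_j-\eps_n}$, $x_n$,
$e_{\eps_k+\eps_n}$ gives $[e_{\eps_j},e_{\eps_k+\eps_n}]=v_n$. In the
same way, $[e_{\eps_k},e_{\eps_j+\eps_n}]=v_n$. The Jacobi identity for
$e_{\eps_j}$, $e_{\eps_k}$, $x_n$ now reads $3v_n=0$.\qed

\end{document}
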